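\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,stmaryrd}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mbar}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vac}{|0\rangle}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Coinvariants and their connections: a short proof]{Coinvariants of vertex algebras and their connections on $\overline{\mathcal{M}}_{g,n}$: a short proof}
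\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H10, 17B69 (primary), 81R10, 81T40 (secondary)}
\keywords{Vertex algebras, coinvariants, propagation of vacua, Atiyah algebras, Hodge bundle}

\begin{abstract}
Damiolini, Gibney, and Tarasca constructed quasi-coherent sheaves of coinvariants on $\Mbar$ from modules over a vertex operator algebra, and determined the logarithmic Atiyah algebra that acts on them. We give a short proof of their theorem on ordinary \'etale charts. Propagation of vacua is reduced to one application of the Jacobi identity. The Hodge line bundle enters through the trace of a finite-rank operator on meromorphic differentials. No form of Virasoro uniformization is used.
\end{abstract}

\maketitle

Modules over a vertex operator algebra, placed at the marked points of a stable curve, determine a vector space of coinvariants. The variation of this space with the curve was described for affine Lie algebras in \cite{tuy,ts}, and for vertex algebras on smooth curves in \cite{fbz}. The general statement is the main theorem of \cite{dgt}. Write $\Lambda$ for the determinant of the Hodge bundle on $\Mbar$, $\Psi_i$ for the cotangent line bundles, and $\Delta$ for the boundary.

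\begin{thm*}[Damiolini--Gibney--Tarasca]
Let $V$ be a vertex operator algebra of central charge $c$, and let $M^1,\dots,M^n$ be $V$-modules.
\begin{enumerate}[\upshape(i)]
\item The spaces of coinvariants are the fibers of a natural quasi-coherent sheaf $\VV(V;M^\bullet)$ on $\Mbar$.
\item If each $M^i$ is simple, of conformal dimension $a_i$, then $\VV(V;M^\bullet)$ is a twisted logarithmic $\mathcal{D}$-module: it carries an action of the Atiyah algebra $\frac c2\mathcal{A}_\Lambda+\sum_{i=1}^n a_i\mathcal{A}_{\Psi_i}$, logarithmic along $\Delta$.
\end{enumerate}
\end{thm*}

We prove both parts in full. From the theory of vertex algebras we take the Jacobi identity, its elementary consequences, and Huang's change-of-variable formula, which is already needed to define coinvariants. From geometry we take \'etale descent and standard facts on families of stable curves.

\subsection{Overview}
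For (i), the issue is that an extra point labeled by $V$ must not change the coinvariants. Isomorphisms survive base change, so it is enough to insert $V$ at the \emph{universal} point of the curve. There, injectivity can be tested by Laurent expansion at the old points, where it follows from the Jacobi identity (\S\ref{sec:pov}).

For (ii), lift a logarithmic vector field $\bar X$ on the base to a vector field $X$ on the punctured curve, with expansions $\bar X+f_i\partial_{t_i}$ at the punctures. The connection is
\[
D_X=\bar X-\sum_i T_i(f_i)-\frac c2\,\theta(X),
\]
where $T_i$ is the Virasoro action and $\theta(X)$ is a regularized trace of the Lie derivative on differentials (\S\ref{sec:hodge}). The last term makes the connection flat and accounts for $\Lambda$. It is also unaffected by punctures at which $X$ is regular. To change coordinates at a point, we may therefore move the poles of $X$ elsewhere, and the chain rule then accounts for the $\Psi_i$ (\S\ref{sec:proof}). No Schwarzian derivative, bidifferential, or Fock space is needed.

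\subsection{Prior work}
The proof in \cite{dgt} works on the infinite-dimensional space of curves with formal coordinates and descends in two steps. It uses the Virasoro uniformization of that space, the action of a central extension of the ind-group $\operatorname{Aut}\mathcal{K}$, the uniformization of $\Lambda$ from \cite{adkp,bs,ko,tuy}, and Codogni's proof of propagation of vacua by PBW bases \cite{co}. The recent accounts \cite{da,cc} also go through Virasoro uniformization. None of these results is assumed here.

Several of our ingredients are known. Connections are built from lifted vector fields in \cite{tuy} and by Looijenga \cite{lo}, who reaches $\Lambda$ through a Fock representation. For vertex algebras the closest work is that of Gui \cite{g2} and Gui--Zhang \cite{gz}, where one finds the Lie derivative of Lemma~\ref{lem:comm} and the curvature of $\bar X-\sum T_i(f_i)$. Obtaining the Virasoro cocycle as a trace in the manner of Tate \cite{ta} is the idea behind \cite{adkp,bs}. The use of perfectness in Lemma~\ref{lem:vert} follows \cite{bfm,bk}, and the rank two bundle used there is from \cite{fbz}. The transition functions \eqref{eq:trans} appear in \cite[\S1.3.6]{gk}. The series $Y_i(v,w)m$ of \S\ref{sec:pov} is classical \cite{zh,fbz,g1}. In \cite{fbz,g1} it is continued over the curve by the strong residue theorem, a step that we avoid. Other proofs of propagation, which like ours do not need $V_0\cong\mathbb{C}$, are in \cite{gr,gk}.

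What we add is the base change argument of \S\ref{sec:pov}, and the use of $\theta$ and its locality to write down flat connections and glue them directly.

\section{Background}

Here we fix notation and state the facts to be used. We work over $\mathbb{C}$, with $2g-2+n>0$. The letter $R$ denotes a finitely generated $\mathbb{C}$-algebra, and $\epsilon^2=0$.

\subsection{Vertex operator algebras and their modules}
The definitions are those of \cite[\S\S1.2--1.3]{dgt}. In particular, $V$ and its modules are $\mathbb{Z}_{\ge0}$-graded, and the mode $v_{(k)}$ has degree $\deg v-k-1$. We write $\vac$ for the vacuum and $\nu$ for the conformal vector, so that $Y(\nu,z)=\sum L_kz^{-k-2}$. A module $M$ has \emph{conformal dimension} $a$ if $L_0=\deg+a$ on $M$. This is the only consequence of simplicity that we use. The module $V$ has conformal dimension $0$.

Let $u,v\in V$, $m\in M$, and $F\in R\llbracket z,w\rrbracket[z^{-1},w^{-1},(z-w)^{-1}]$. The Jacobi identity reads
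\begin{equation}\label{eq:jacobi}
\Res_z F\,Y(u,z)Y(v,w)m=\Res_z F\,Y(v,w)Y(u,z)m+\Res_x F\,Y(Y(u,x)v,w)m
\end{equation}
in $(M\otimes R)\ls w$. Here $x=z-w$, and $F$ is expanded in $R\ls z\ls w$, $R\ls w\ls z$, and $R\ls w\ls x$, respectively. For Laurent monomials in $z,w,z-w$ this is the usual identity \cite{ll}. It extends to series because, by the grading, only finitely many monomials contribute to each power of $w$.

For $f\in R\ls t$, put $T(f)=\Res f\,Y(\nu,t)\,dt$, so that $T(t^{k+1})=L_k$. By \eqref{eq:jacobi} and the Virasoro relations,
\begin{align}
[T(f),Y(v,t)]&=f\,\partial_tY(v,t)+\sum_{k\ge0}\frac{f^{(k+1)}}{(k+1)!}\,Y(L_kv,t),\label{eq:TY}\\
[T(f),T(h)]&=T(f'h-fh')+\frac c{12}\Res f'''h\,dt.\label{eq:TT}
\end{align}

\subsection{Changes of coordinates}
Write a series $\rho\in zR\llbracket z\rrbracket$ with $\rho'(0)\in R^\times$ in the form $\rho'(0)\exp(\sum_{k>0}b_kz^{k+1}\partial_z)z$. It acts on $M\otimes R$ by
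\[
\cU(\rho)=\rho'(0)^{\deg}\exp\Big(\sum_{k>0}b_kL_k\Big).
\]
These operators fix $\vac$ when $M=V$. They satisfy $\cU(\rho_1\circ\rho_2)=\cU(\rho_1)\,\cU(\rho_2)$ and Huang's formula
\begin{equation}\label{eq:huang}
\cU(\rho)\,Y(v,t)\,\cU(\rho)^{-1}=Y\big(\cU(\rho_t)v,\rho(t)\big),\qquad \rho_t(z)=\rho(t+z)-\rho(t).
\end{equation}
See \cite{hu} or \cite[Ch.~6--7]{fbz}; our conventions are those of \cite{g1}. As in \cite{dgt}, dilations act through the grading. Hence, if $M$ has conformal dimension $a$, then
\begin{equation}\label{eq:first}
\cU(z+\epsilon f)=1+\epsilon\big(T(f)-af'(0)\big)\qquad\text{for }f\in zR\llbracket z\rrbracket.
\end{equation}

\subsection{Logarithmic Atiyah algebras}\label{sec:atiyah}
For a line bundle $L$ on $\Mbar$, the algebra $\mathcal{A}_L$ consists of the first-order differential operators on $L$ with symbol in $\mathcal{T}(-\log\Delta)$. A local generator of $L$ splits the symbol map: send $\xi$ to the operator with symbol $\xi$ that kills the generator. This splitting preserves brackets, and it changes by $-\xi(u)/u$ when the generator is multiplied by $u$. In a linear combination of Atiyah algebras, these changes combine linearly.

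An action of $\frac c2\mathcal{A}_\Lambda+\sum a_i\mathcal{A}_{\Psi_i}$ on a quasi-coherent sheaf is therefore given by the following data. On each member of an \'etale cover, one has generators of $\Lambda,\Psi_1,\dots,\Psi_n$ and a flat logarithmic connection. If on an overlap the generators for $\widetilde\nabla$ are $u_0,u_1,\dots,u_n$ times those for $\nabla$, one requires
\begin{equation}\label{eq:glue}
\widetilde\nabla_\xi=\nabla_\xi-\frac c2\,\frac{\xi(u_0)}{u_0}-\sum_{i=1}^na_i\,\frac{\xi(u_i)}{u_i}.
\end{equation}

\section{Sheaves of coinvariants}

In this section we recall the definition of coinvariants, prove propagation of vacua, and deduce part (i) of the Theorem. Let $\pi\colon C\to S=\Spec R$ be a family of stable curves with marked points $P=\{P_1,\dots,P_n\}$ and relative dualizing sheaf $\omega$.

\subsection{The vertex algebra sheaf}
A local generator $\eta$ of $\omega$ defines a derivation $\partial_\eta$ by $db=\partial_\eta(b)\,\eta$. The sheaf $\sV$ on $C$ has a trivialization $\sV\cong V\otimes\cO_C$ for each such $\eta$. One passes from the trivialization for $\eta$ to the one for $u\eta$ by
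\begin{equation}\label{eq:trans}
\cU\Big(\sum_{k\ge0}\partial_\eta^k(u)\,\frac{z^{k+1}}{(k+1)!}\Big).
\end{equation}
At a smooth point $y$, this series expresses the formal coordinate $\int_yu\eta$ in terms of $z=\int_y\eta$. So the cocycle condition holds on the smooth locus of $\pi$, and hence everywhere, as that locus is schematically dense.

Off the marked points, $\sV$ is the sheaf of \cite[\S5.1]{dgt}. Indeed, when $y$ runs into a node, $\eta$ pulls back to a generator of the dualizing sheaf of the stabilized family \cite{kn}. Thus $\int_y\eta$ remains a formal coordinate at the new marked point.

\subsection{Coinvariants}
An \emph{ample set} is a finite set $Z$ of disjoint sections of the smooth locus of $\pi$ that meets every irreducible component of every geometric fiber, with a formal coordinate $t_i$ along each section $P_i\in Z$. Then $U=C\setminus Z$ is affine. \'Etale locally on $S$, there are ample sets containing $P$, and ample sets disjoint from any finitely many given sections.

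Suppose that $Z\supseteq P$. Put $M^i=V$ at the points of $Z\setminus P$, and $M_Z=\bigotimes_iM^i\otimes R$. Let $Y_i$ and $T_i$ denote $Y$ and $T$ acting on the $i$-th factor. In the trivialization for $dt_i$, a section $\sigma\in\Gamma(U,\sV\otimes\omega)$ has an expansion $\sigma_i\,dt_i$ with $\sigma_i\in V\otimes R\ls{t_i}$. It acts on $M_Z$ by $\sum_i\Res Y_i(\sigma_i,t_i)\,dt_i$. The module of \emph{coinvariants} is
\[
\VV_Z=\operatorname{coker}\big(\Gamma(U,\sV\otimes\omega)\otimes_RM_Z\to M_Z\big).
\]
Since $U$ is affine, $\VV_Z$ commutes with arbitrary base change. By \eqref{eq:huang}, the operator $\bigotimes_i\cU(\rho_i)$ identifies the coinvariants for the coordinates $t_i$ with those for $\rho_i(t_i)$. These identifications are transitive; they are the descent data of \cite[\S5.3]{dgt}.

\begin{remark}
In \cite{dgt}, the operators come from sections over $U$ of the cokernel of the connection $d_{\sV}\colon v\mapsto(\partial_\eta v+L_{-1}v)\,\eta$. This yields the same operators. Over a field, every such section lifts to $\sV\otimes\omega$, because $\dim U=1$ makes $H^1(U,\operatorname{Im}d_{\sV})$ a quotient of $H^1(U,\sV)=0$. Over an integral base, use the standing assumption $V_0=\mathbb{C}\vac$ of \cite{dgt}. As $L_{-1}$ is injective in positive degrees, $d_{\sV}$ is injective on the quasi-coherent sheaf $\sV/\cO_C\vac$. So every section lifts up to a section of $\omega/d\cO_C$. The latter acts by the sum of its residues, which is zero because it lifts to a differential on the generic fiber of $U$.
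\end{remark}

\subsection{Propagation of vacua}\label{sec:pov}

\begin{proposition}\label{prop:pov}
For ample sets $Z^+\supseteq Z\supseteq P$, inserting $\vac$ at the new points induces an isomorphism $\iota\colon\VV_Z\to\VV_{Z^+}$.
\end{proposition}

\begin{proof}
We may assume that there is a single new section $Q$. The map is well defined because $v_{(k)}\vac=0$ for $k\ge0$, and it commutes with changes of coordinates. Shrinking $S$, we find an affine open subset $\overline B$ of the smooth locus that contains $Z^+$ and on which $\omega$ has a generator $\eta$. Use the coordinate $\int_y\eta$ at every point $y$ of $\overline B$.

Pull the family back to $B=\overline B\setminus Z=\Spec A$, and let $\delta$ be the diagonal section. Then $\iota$ is the base change along $Q\colon S\to B$ of
\[
\iota_B\colon\VV_Z\otimes_RA\to\VV_{Z\cup\delta}.
\]
It suffices to show that $\iota_B$ is bijective.

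Let $v\in V$. On the affine scheme $U\times_SB$, there is a section $\sigma$ of $\sV\otimes\omega(\delta)$ with residue $v$ along $\delta$. Then $\sigma(m\otimes\vac)$ has the form $m'\otimes\vac+m\otimes v$. Thus $\iota_B$ is surjective.

For injectivity, fix $P_i\in Z$, write $w$ for the coordinate $t_i$ on $\overline B$, and define
\[
\psi_i\colon (M_Z\otimes V)\otimes_RA\to\VV_Z\ls w,\qquad m\otimes v\otimes b\mapsto b(w)\,[Y_i(v,w)m].
\]
Let $\sigma$ be any section of $\sV\otimes\omega$ on $(U\times_SB)\setminus\delta$. The divisor $U\times_SP_i$ in $U\times_S\overline B$ misses the diagonal. So $\sigma$ has a Laurent expansion $\sum_k\sigma^{[k]}w^k$ along it, with $\sigma^{[k]}\in\Gamma(U,\sV\otimes\omega)$. We claim that
\begin{equation}\label{eq:ward}
\sum_kw^k\big[\sigma^{[k]}\,Y_i(v,w)m\big]=\psi_i\big(\sigma(m\otimes v)\big).
\end{equation}
The expansion of $\sigma$ at $(P_i,P_i)$ is a finite sum of terms $F(z,w)\,u\,dz$ as in \eqref{eq:jacobi}, and the coordinate at $\delta$ is $x=z-w$. The left side of \eqref{eq:jacobi} is the contribution of $P_i$ to the left side of \eqref{eq:ward}. The two terms on the right of \eqref{eq:jacobi} are the contributions of $P_i$ and $\delta$ to the right side of \eqref{eq:ward}. A point $P_j$ with $j\ne i$ contributes equally to both sides, because $(P_j,P_i)$ is off the diagonal and $Y_j$ commutes with $Y_i$. This proves \eqref{eq:ward}.

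The left side of \eqref{eq:ward} is zero by the definition of $\VV_Z$. So $\psi_i$ factors through $\VV_{Z\cup\delta}$, and $\psi_i\circ\iota_B$ is Laurent expansion at $P_i$. It remains to see that
\[
N\otimes_RA\to\prod_{P_i\in Z}N\ls{t_i}
\]
is injective for every $R$-module $N$. Both sides are exact in $N$, since $A$ is flat over $R$. We may therefore assume in turn that $N$ is finitely generated, that $N=R/\mathfrak p$ with $\mathfrak p$ prime, and that $N$ is the residue field of $\mathfrak p$. In the last case the assertion holds because $Z$ meets every component of the reduced curve over $\mathfrak p$.
\end{proof}

\subsection{The sheaf on $\Mbar$}

\begin{proof}[Proof of part \textup{(i)} of the Theorem]
Let $Z$ and $Z'$ be ample sets containing $P$. \'Etale locally, choose an ample set $Q$ disjoint from both. Proposition~\ref{prop:pov}, with a change of coordinates at $P$, gives
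\begin{equation}\label{eq:chain}
\VV_Z\cong\VV_{Z\cup Q}\cong\VV_{P\cup Q}\cong\VV_{Z'\cup Q}\cong\VV_{Z'}.
\end{equation}
Insertions of vacua commute with each other, so enlarging $Q$ does not change the composite. Any two choices of $Q$ are locally disjoint from a third, so the composite is independent of $Q$. Using one $Q$ for three ample sets gives the cocycle condition. By \'etale descent, the $\VV_Z$ glue to a quasi-coherent sheaf $\VV(V;M^\bullet)$ on $\Mbar$. By base change, its fibers are the spaces of coinvariants.
\end{proof}

\section{Vector fields and the Hodge line bundle}\label{sec:hodge}

Here we construct the trace $\theta$; vertex algebras play no role. From now on, $S=\Spec R$ is connected and \'etale over $\Mbar$. Thus $R$ is a domain and the generic fiber of $\pi$ is smooth. We also assume that $E=\Gamma(C,\omega)$ has a basis $e_1,\dots,e_g$, so that $e_1\wedge\dots\wedge e_g$ generates $\Lambda$.

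\subsection{Lifting vector fields}
Near a node the family is \'etale locally $xy=s$, where $s$ defines a branch of $\Delta$, and $\omega^{-1}$ is generated by $x\partial_x-y\partial_y$. This gives the usual exact sequence
\[
0\to\omega^{-1}\to\mathcal{T}_C(-\log\pi^{-1}\Delta)\to\pi^*\mathcal{T}_S(-\log\Delta)\to0.
\]
For any ample set $Z$, let $\mathfrak g_Z$ be the Lie algebra of logarithmic vector fields $X$ on $U$ that project to a logarithmic vector field $\bar X$ on $S$. Put $\mathfrak t_Z=\Gamma(U,\omega^{-1})$. As $U$ is affine, the sequence
\begin{equation}\label{eq:lift}
0\to\mathfrak t_Z\to\mathfrak g_Z\to\Gamma(S,\mathcal{T}_S(-\log\Delta))\to0
\end{equation}
is exact. For $X,W\in\mathfrak g_Z$ we write $X=\bar X+f_i\partial_{t_i}$ and $W=\bar W+h_i\partial_{t_i}$ on $R\ls{t_i}$, with $\bar X$ and $\bar W$ acting on coefficients. Put
\[
\gamma(X,W)=\sum_i\Res f_i'''h_i\,dt_i.
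\]
Since $\omega$ is the sheaf of relative logarithmic differentials, $\mathfrak g_Z$ acts on it by Lie derivatives. This action is $R$-linear in $X$, and at $P_i$ it is given by
\[
\Lie_X(b\,dt_i)=\big(\bar Xb+(f_ib)'\big)\,dt_i.
\]

\subsection{The trace of the Lie derivative}

\begin{proposition}\label{prop:theta}
There are $R$-linear maps $\theta=\theta_Z\colon\mathfrak g_Z\to R$, compatible with \'etale base change, with the following properties.
\begin{enumerate}[\upshape(a)]
\item $\bar X\theta(W)-\bar W\theta(X)-\theta([X,W])=\frac16\gamma(X,W)$.
\item A change of basis of $E$ that multiplies $e_1\wedge\dots\wedge e_g$ by $u$ adds $\bar X(u)/u$ to $\theta(X)$.
\item If $Z\subseteq Z^+$, with the same coordinates along $Z$, then $\theta_{Z^+}=\theta_Z$ on $\mathfrak g_Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega=\Gamma(U,\omega)\subset H=\bigoplus_iR\ls{t_i}\,dt_i$, and let $q\colon H\to H$ be the projection onto polar parts. Let $H_-\subset qH$ be the free submodule on which the residues add up to zero. By duality, the sequence
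\[
0\to E\to\Omega\xrightarrow{\,q\,}H_-\to0
\]
is exact. Choose a splitting. With the given basis of $E$, it identifies $\Omega$ with $R^g\oplus H_-$. Define operators on $\Omega$ by
\[
\beta_X=\bar X\oplus q\Lie_X,\qquad F_X=\Lie_X-\beta_X.
\]
Then $F_X$ is $R$-linear, and
\begin{equation}\label{eq:qF}
qF_X=q\Lie_X(1-q).
\end{equation}
So the image of $F_X$ consists of forms with bounded poles, and is finitely generated. We set
\[
\theta(X)=\tr F_X.
\]
Another splitting changes $F_X$ by a map $\Omega/E\to E$, which has trace zero. The construction is $R$-linear in $X$ and commutes with \'etale base change.

(a) We compute the trace of $\kappa=[\beta_X,\beta_W]-\beta_{[X,W]}$ in two ways. In a basis of $\Omega$, the operator $\Lie_X$ is $\bar X$ plus an $R$-linear map. Hence $\tr[\Lie_X,F_W]=\bar X\theta(W)$. Substituting $\beta=\Lie-F$ gives
\[
\kappa=-[\Lie_X,F_W]+[\Lie_W,F_X]+[F_X,F_W]+F_{[X,W]},
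\]
so $-\tr\kappa$ is the left side of (a).

On the other hand, $\kappa$ vanishes on $R^g$, and on $H_-$ it equals
\begin{equation}\label{eq:kappa}
q\Lie_W(1-q)\Lie_X-q\Lie_X(1-q)\Lie_W.
\end{equation}
The terms involving $\bar X$ or $\bar W$ drop out, since these commute with $q$. Then \eqref{eq:kappa} maps all of $qH$ into $H_-$, so its trace can be computed on $qH$, one point at a time. Each local trace is bilinear in $f_i,h_i$ and involves finitely many of their coefficients. So we may take $f_i=t^{p+1}$ and $h_i=t^{r+1}$, with $p\ge r$ by antisymmetry. Both the trace and $\Res f_i'''h_i\,dt$ vanish for reasons of degree unless $r=-p$. In that case the second term of \eqref{eq:kappa} is zero. The first multiplies $t^{-j-1}dt$ by $-j(p-j)$ for $0\le j<p$, and kills it for $j\ge p$. The trace is thus
\[
-\sum_{j=0}^{p-1}j(p-j)=-\frac{p^3-p}6=-\frac16\Res f_i'''h_i\,dt.
\]

(b) A change of basis with matrix $G$ subtracts $G^{-1}\bar X(G)$ from $\beta_X$ on $E$. The trace of this matrix is $\bar X(\det G)/\det G$.

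(c) Choose the splitting for $Z^+$ to extend the one for $Z$. The resulting operator $F_X^+$ restricts to $F_X$ on $\Omega$. Since $X$ is regular at the new points, \eqref{eq:qF} shows that the image of $F^+_X$ lies in $\Omega$. So the two traces agree.
\end{proof}

\section{The twisted logarithmic $\mathcal{D}$-module structure}

In this section we prove part (ii) of the Theorem. We construct flat logarithmic connections on the $\VV_Z$ in \S\ref{sec:local}, and check the rule \eqref{eq:glue} in \S\ref{sec:proof}.

\subsection{The action on coinvariants}\label{sec:local}
Let $Z\supseteq P$ be an ample set. For $X\in\mathfrak g_Z$, define an operator on $M_Z$ by
\[
D_X=\bar X-\sum_iT_i(f_i)-\frac c2\,\theta(X).
\]
It has symbol $\bar X$ and is $R$-linear in $X$. In $[D_X,D_W]-D_{[X,W]}$, the relation \eqref{eq:TT} contributes $\frac c{12}\gamma(X,W)$, and Proposition~\ref{prop:theta}(a) contributes $-\frac c2\cdot\frac16\gamma(X,W)$. Therefore
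\begin{equation}\label{eq:flat}
[D_X,D_W]=D_{[X,W]}.
\end{equation}

The transition functions \eqref{eq:trans} are built from $d\colon\cO_C\to\omega$ alone. The pair $(1+\epsilon X,1+\epsilon\Lie_X)$ is an automorphism of $d\colon\cO_U[\epsilon]\to\omega[\epsilon]$. It therefore induces an automorphism $1+\epsilon\Lie_X$ of $(\sV\otimes\omega)[\epsilon]$ over $U$. It carries $dt_i$ to $(1+\epsilon f_i')\,dt_i$. Returning to the trivialization for $dt_i$ by the inverse of \eqref{eq:trans}, we find
\begin{equation}\label{eq:lie}
(\Lie_X\sigma)_i=\bar X\sigma_i+(f_i\sigma_i)'-\sum_{k\ge0}\frac{f_i^{(k+1)}}{(k+1)!}\,L_k\sigma_i.
\end{equation}

\begin{lemma}\label{lem:comm}
For $\sigma\in\Gamma(U,\sV\otimes\omega)$, one has $[D_X,\sigma]=\Lie_X\sigma$ as operators on $M_Z$. In particular, $D_X$ acts on $\VV_Z$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:TY} at each point, and integrate its first term by parts under the residue. The result is the action of \eqref{eq:lie}.
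\end{proof}

\begin{lemma}\label{lem:vert}
For $X\in\mathfrak t_Z$, the operator $D_X$ is zero on $\VV_Z$.
\end{lemma}

\begin{proof}
We may assume that $M_Z\ne0$ and $\nu\ne0$, as otherwise $D_X=0$. We have $L_0\nu=2\nu$ and $L_k\nu\in\mathbb{C}\vac$ for $k>0$. So $\vac$ and $\nu$ span a subbundle $\mathscr W\subseteq\sV$, with an exact sequence
\[
0\to\omega\to\mathscr W\otimes\omega\to\omega^{-1}\to0,\qquad (f\nu+b\vac)\,\eta\mapsto f\partial_\eta .
\]
As $U$ is affine, $X$ lifts to a section $\sigma_X$ of $\mathscr W\otimes\omega$. This section acts on $M_Z$ as $\sum T_i(f_i)$ plus a scalar. Hence
\[
\chi(X)=D_X+\sigma_X
\]
is multiplication by an element of $R$. By the residue theorem, it does not depend on the lift, so $\chi\colon\mathfrak t_Z\to R$ is $R$-linear. It suffices to show that $\chi=0$.

For $X,W\in\mathfrak t_Z$, the section $\Lie_X\sigma_W$ lifts $[X,W]$, by \eqref{eq:lie}. So \eqref{eq:flat} and Lemma~\ref{lem:comm} give
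\[
\chi([X,W])=[D_X,D_W+\sigma_W]=[D_X,\chi(W)]=0.
\]
Now pass to the generic fiber of $U$, a smooth affine curve. There every vector field is a sum of brackets, because
\[
[X,bW]+[W,bX]=2X(b)\,W
\]
and the functions $X(b)$ generate the unit ideal. So $\chi$ vanishes over the fraction field of $R$, and hence $\chi=0$.
\end{proof}

By \eqref{eq:lift}, \eqref{eq:flat}, and the two lemmas, the rule $\nabla_{\bar X}=D_X$ defines a flat logarithmic connection on $\VV_Z$. It may be computed with any lift $X$.

\subsection{Gluing the connections}\label{sec:proof}

\begin{proof}[Proof of part \textup{(ii)} of the Theorem]
Attach to $\nabla$ the generators $e_1\wedge\dots\wedge e_g$ of $\Lambda$ and $dt_i|_{P_i}$ of $\Psi_i$. The construction commutes with \'etale base change. By \S\ref{sec:atiyah} and \eqref{eq:chain}, it is enough to verify \eqref{eq:glue} for three kinds of change.

\smallskip
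\emph{Changing the basis of $E$.} By Proposition~\ref{prop:theta}(b), $\nabla_\xi$ changes by $-\frac c2\,\xi(u_0)/u_0$.

\smallskip
\emph{Enlarging $Z$.} Lift $\xi$ to $X\in\mathfrak g_Z$. At a new point $f_i$ is regular, so $T(f_i)\vac=0$. By Proposition~\ref{prop:theta}(c), $\theta(X)$ is unchanged. So the insertion of vacua commutes with $\nabla_\xi$.

\smallskip
\emph{Changing the coordinates along $Z$.} \'Etale locally, choose an ample set $Q$ disjoint from $Z$. By the previous case, we may compute on $\VV_{Z\cup Q}$. Lift $\xi$ to $X\in\mathfrak g_Q$. Since $Z$ is closed in the affine scheme $C\setminus Q$, we can subtract an element of $\mathfrak t_Q$ to arrange that $f_i(0)=0$ for all $P_i\in Z$. By Proposition~\ref{prop:theta}(c), $\theta_{Z\cup Q}(X)=\theta_Q(X)$ does not depend on the coordinates along $Z$. So only the terms $T_i(f_i)$ with $P_i\in Z$ change.

Fix such a point and drop the index. Let the new coordinate be $\tilde t=\rho(t)$, put $u=\rho'(0)$, and write $X(\tilde t)=\tilde f(\tilde t)$. The chain rule $\tilde f\circ\rho=\xi\rho+f\rho'$ says that
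\[
(z+\epsilon\tilde f)\circ\rho=(\rho+\epsilon\,\xi\rho)\circ(z+\epsilon f).
\]
Its linear term gives $\tilde f'(0)-f'(0)=\xi(u)/u$. Applying $\cU$ and using \eqref{eq:first}, we get
\[
\big(T(\tilde f)-a\tilde f'(0)\big)\,\cU(\rho)=[\xi,\cU(\rho)]+\cU(\rho)\big(T(f)-af'(0)\big),
\]
that is,
\[
\cU(\rho)^{-1}\big(\xi-T(\tilde f)\big)\,\cU(\rho)=\xi-T(f)-a\,\frac{\xi(u)}u .
\]
At a marked point $P_i$ we have $a=a_i$ and $u=u_i$. At the other points of $Z$ we have $a=0$. This is \eqref{eq:glue}.
\end{proof}

\end{document}
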